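\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\title[Extremals for critical Adams inequalities]{Extremals for critical Adams inequalities in $\R^4$ without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu and Zhu proved that the critical Adams supremum
\[
S(\alpha)=\sup_{\|\Delta u\|_2^2+\|u\|_2^2=1}\int_{\R^4}\big(e^{32\pi^2u^2}-1-\alpha u^2\big)dx,\qquad \alpha<32\pi^2,
\]
is attained when $32\pi^2-\alpha$ is below a threshold $\alpha^*$ and is not attained when it is above. Here $(32\pi^2)^2B_2/2\le\alpha^*<\infty$, where $B_2$ is a Gagliardo-Nirenberg constant. Their proof rests on a fourth order blow-up analysis. We give a short proof which uses no Euler-Lagrange equation and never computes the concentration level. If a maximizing sequence concentrated, we could dilate its exponential density back to a fixed scale and take the potential of the result. By Jensen's inequality, this function would exceed the supremum. The proof gives a variational formula for $\alpha^*$. It works in $H^{n/2}(\R^n)$ for all $n\ge2$, and so it includes the Trudinger-Moser inequality in $\R^2$.
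\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Adams inequality, Trudinger-Moser inequality, extremal function, entropy, Fourier rearrangement, threshold.}

\section{Introduction}

Let $\Omega\subseteq\R^n$ be a domain. When $p=n/m>1$, functions in $W_0^{m,p}(\Omega)$ can be unbounded, but they are locally exponentially integrable. The sharp forms of this fact are the inequalities of Trudinger-Moser ($m=1$) and Adams ($m>1$). The associated functionals are not compact at the sharp exponent, and this makes the existence of extremals a delicate matter.

\medskip\noindent\textbf{Trudinger-Moser inequality and its extremals.}
Moser \cite{Mo} found the best exponent in Trudinger's inequality \cite{Tr}. Carleson and Chang \cite{CC} showed that extremals exist on a ball. They computed the largest value that a concentrating sequence can reach, and then exhibited a function with a larger value. Existence was extended to bounded domains by Flucher \cite{Fl} and Lin \cite{KLin}, and to $\R^n$ by Ruf \cite{Ru} and Li and Ruf \cite{LR}. On $\R^n$ a maximizing sequence may also spread out and vanish. This phenomenon was analyzed by Ishiwata \cite{Is}.

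\medskip\noindent\textbf{Adams inequality.}
The higher order inequality on bounded domains is due to Adams \cite{Ad}. Sharp versions on the entire space were obtained by Ruf and Sani \cite{RS}, Lam and Lu \cite{LL}, and Fontana and Morpurgo \cite{FM}. For $H^2(\R^4)$ the critical exponent is $32\pi^2$.

\medskip\noindent\textbf{Existence of extremals for Adams inequality.}
On bounded domains, extremals were obtained through blow-up analysis by Lu and Yang \cite{LY} in dimension four, and by DelaTorre and Mancini \cite{DM} in dimension $2m$. Chen and Deng \cite{CD} have recently determined the concentration level on such domains for all weakly null sequences. The first result on the entire space is that of Chen, Lu and Zhu \cite{CLZ} in $\R^4$. They later treated all even dimensions \cite{CLZ2}, and their method was applied to inequalities of Adimurthi-Druet type in \cite{MOR}. Mancini and Martinazzi \cite{MM} solved the fractional problem on the line. All these works follow Carleson and Chang in comparing an explicit concentration level with an explicit test function.

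\subsection{The main results and outline of the paper}

Let $H$ be the set of real $u\in H^2(\R^4)$ with $\|\Delta u\|_2^2+\|u\|_2^2=1$. For $\alpha<32\pi^2$ put
\begin{equation}\label{defS}
S(\alpha)=\sup_{u\in H}\int_{\R^4}\big(e^{32\pi^2u^2}-1-\alpha u^2\big)dx,
\end{equation}
and let
\begin{equation}\label{defB}
B_2=\sup_{v\in H^2(\R^4)\setminus\{0\}}\frac{\|v\|_4^4}{\|\Delta v\|_2^2\|v\|_2^2}.
\end{equation}
Our purpose is to give a simple proof of the main theorem of \cite{CLZ}.

\begin{theorem}[Chen, Lu and Zhu]\label{main}
The supremum $S(\alpha)$ is attained by a radial function whenever $0<32\pi^2-\alpha<(32\pi^2)^2B_2/2$.
\end{theorem}

We also recover their nonexistence and threshold theorems. The threshold turns out to be
\begin{equation}\label{defstar}
\alpha^*=\sup_{u\in H}\frac1{\|\Delta u\|_2^2}\int_{\R^4}\big(e^{32\pi^2u^2}-1-32\pi^2u^2\big)dx .
\end{equation}

\begin{theorem}\label{threshold}
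One has $(32\pi^2)^2B_2/2\le\alpha^*<\infty$. Moreover:

(i) if $0<32\pi^2-\alpha<\alpha^*$, then $S(\alpha)$ is attained by a radial function, and $32\pi^2-\alpha<S(\alpha)<\alpha^*$;

(ii) if $32\pi^2-\alpha>\alpha^*$, then $S(\alpha)=32\pi^2-\alpha$ and there is no extremal.
\end{theorem}

The dimension plays no role in the argument. Write $\B$ for the unit ball of $\R^n$, and set
\[
D=(-\Delta)^{n/4},\qquad \beta=(2\pi)^n/|\B| .
\]
Thus $\beta=32\pi^2$ for $n=4$ and $\beta=4\pi$ for $n=2$.

\begin{theorem}\label{alln}
Let $n\ge2$. Theorems \ref{main} and \ref{threshold} remain true when $\R^4$, $H^2$, $\Delta$, $32\pi^2$ are replaced throughout by $\R^n$, $H^{n/2}$, $D$, $\beta$. The constant \eqref{defB} is then denoted by $B_{n/2}$.
\end{theorem}

For even $n$, the existence and nonexistence results go back to \cite{CLZ,CLZ2}. We know of no earlier proof for odd $n\ge3$.

The proof in \cite{CLZ} studies the blow-up of subcritical maximizers. It needs Lorentz space estimates, the classification theorem of \cite{CSLin}, bi-harmonic truncations, the expansion of a Green function, the concentration bound of \cite{LY}, and a test function whose constants match that bound exactly. None of these is used below, and neither is the Adams inequality itself. Beyond basic real and Fourier analysis, we quote only the two facts stated in the Appendix: the Fourier rearrangement inequality, and the decay of the Fourier transform of the sphere.

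Concentration is excluded in two steps. First, fix a large number $L$. Up to an error $O(Le^{-L})$, the functional of a concentrating radial function $u$ comes from a set $E$ on which $u$ is almost constant. This set lies in an annulus of logarithmic width $O(L)$.

Secondly, we dilate the probability density proportional to $e^{u^2}\mathbf 1_E$ until the annulus has outer radius $e^{-L/n}$, and we let $v$ be its normalized potential. Energy minus entropy does not decrease under this dilation, so $v$ retains the exponential integral of $u$. But $u$ has almost no $L^2$ mass, while $v$ has $L^2$ mass at least of order $1/L$. This gain outweighs the error $O(Le^{-L})$.

Several ingredients are borrowed. The first step is a Hilbert space form of the level set argument of Moser \cite{Mo} and of the Adams-Garsia lemma \cite{Ad}. The passage between exponential integrals and entropy is the duality which relates the Onofri and logarithmic Hardy-Littlewood-Sobolev inequalities in Carlen and Loss \cite{CL} and Beckner \cite{Be}. Iula and Mancini \cite{IM} derived bounds of Carleson-Chang type from Onofri's inequality. Closest in spirit is the recent paper of Li and Sun \cite{LiS}. They reprove the Carleson-Chang theorem by means of entropy, monotone transport and the stability of H\"older's inequality. Their argument is for first order derivatives, and it still evaluates the concentration level. The radial reduction and the final rescaling of the weak limit are as in \cite{CLZ}, and the test against vanishing is Ishiwata's \cite{Is}. Thresholds caused by vanishing are also studied in \cite{IIW,Ng}. What appears to be new is the second step, in which the test function is built from the concentrating sequence itself.

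\begin{remark}
As in \cite{CLZ}, attainment at $32\pi^2-\alpha=\alpha^*$ is left undecided. The further statement in \cite{CLZ} that every extremal is radial up to translation is quoted there from Lenzmann and Sok \cite{LS}. It is independent of the existence proof, and we do not reprove it.
\end{remark}

Section 2 provides a radial maximizing sequence and treats the vanishing level. Section 3 contains the level set estimate. In Section 4 we construct the test function and prove existence, and in Section 5 we prove nonexistence. Section 6 spells out the planar case.

From now on $n\ge2$ is arbitrary. The letter $c$ stands for positive constants that depend only on $n$.

\section{The maximizing sequence for the critical Adams functional}

\subsection{Normalization and radial symmetry}

We absorb the factor $\sqrt\beta$ into $u$. Give the real space $H^{n/2}(\R^n)$ the norm
\[
\|u\|^2=\beta^{-1}\big(\|Du\|_2^2+\|u\|_2^2\big),
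\]
with inner product $\langle\cdot,\cdot\rangle$. Put $a=\beta-\alpha>0$ and
\begin{gather*}
\theta(u)=\beta^{-1}\|Du\|_2^2,\qquad N(u)=\int_{\R^n}\big(e^{u^2}-1-u^2\big)dx,\\
J(u)=N(u)+a\beta^{-1}\|u\|_2^2 .
\end{gather*}
Then
\[
S:=S(\alpha)=\sup_{\|u\|=1}J(u),\qquad \alpha^*=\sup_{\|u\|=1}\frac{N(u)}{\theta(u)} .
\]
When $\|u\|=1$ we have $0<\theta(u)<1$ and
\begin{equation}\label{J}
J(u)=a+N(u)-a\,\theta(u).
\end{equation}
The dilation $u\mapsto u(m^{-1/n}\,\cdot)$ preserves $\theta(u)$ and multiplies $N(u)$ and $\|u\|_2^2$ by $m$. In particular, if $0<\|u\|\le1$, a dilation with $m\ge1$ brings $u$ to norm one.

Let $u^\sharp$ be the Fourier rearrangement of $u$. By Lemma \ref{rearr} and the power series of the exponential,
\begin{equation}\label{sharp}
\|u^\sharp\|\le\|u\|,\qquad \|u^\sharp\|_2=\|u\|_2,\qquad N(u^\sharp)\ge N(u).
\end{equation}
Rearranging and then dilating any maximizing sequence, we obtain functions $u_k$ such that
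\begin{equation}\label{maxseq}
u_k\text{ is radial},\qquad \|u_k\|=1,\qquad J(u_k)\to S .
\end{equation}

\subsection{The vanishing level}

\begin{lemma}\label{vanish}
We have $S\ge a$, and $S>a$ if $a<\alpha^*$. Also $\alpha^*\ge\beta^2B_{n/2}/2$.
\end{lemma}

\begin{proof}
Let $v\ne0$ and $0<\varepsilon<1$. The quotient $Q=\|v\|_4^4/(\|Dv\|_2^2\|v\|_2^2)$ is invariant under dilations and under multiplication by nonzero constants. These operations turn $v$ into a function $u$ with $\|u\|=1$ and $\theta(u)=\varepsilon$. Then
\[
S\ge J(u)\ge a(1-\varepsilon),\qquad
\alpha^*\ge\frac{\|u\|_4^4}{2\varepsilon}=\frac{\beta^2}2(1-\varepsilon)Q .
\]
Let $\varepsilon\to0$ and take the supremum over $v$. Finally, if $a<\alpha^*$, some $u$ of norm one has $N(u)>a\,\theta(u)$, and \eqref{J} gives $S>a$.
\end{proof}

\section{Level set analysis}

\subsection{Potentials of radial measures}

Let $\mu$ be a radial probability measure. Its Fourier transform has the form
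\[
\hat\mu(\xi)=\int\cos(x\cdot\xi)\,d\mu(x)=\tilde\mu(|\xi|^n),\qquad |\tilde\mu|\le1 .
\]
Since $\cos y\ge1-y^2/2$,
\begin{equation}\label{low}
\tilde\mu(r)\ge1-\tfrac12r^{2/n}\qquad\text{if $\mu$ is supported in $\overline\B$}.
\end{equation}
Define the potential $K\mu=\beta(D^2+1)^{-1}\mu$. With $r=|\xi|^n$, the measure $\beta(2\pi)^{-n}d\xi$ becomes $dr$. So, for potentials of finite norm, Plancherel's theorem gives
\begin{equation}\label{planch}
\langle K\mu,K\nu\rangle=\int_0^\infty\frac{\tilde\mu(r)\tilde\nu(r)}{1+r}\,dr,\qquad
\|K\mu\|_2^2=\beta\int_0^\infty\frac{\tilde\mu(r)^2}{(1+r)^2}\,dr,
\end{equation}
and
\begin{equation}\label{repr}
\langle u,K\mu\rangle=\int u\,d\mu .
\end{equation}
The last identity holds for Schwartz functions $u$. It holds for all $u\in H^{n/2}$ if $\mu$ has a density in $L^2$.

We use Moser's variable $t(x)=-n\log|x|$, in which $dx$ becomes $|\B|e^{-t}dt$. For $t\in\R$ let $\sigma_t$ be the uniform probability measure on the sphere $|x|=e^{-t/n}$. Put $G_t=K\sigma_t$ and $j=\tilde\sigma_0$, so that $\tilde\sigma_t(r)=j(re^{-t})$. Since $|j|\le1$ and $\frac{n-1}{2n}\ge\frac14$, Lemma \ref{sphere} gives $|j(r)|\le cr^{-1/4}$ for all $r>0$. Hence, by \eqref{planch},
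\begin{equation}\label{Gt}
\|G_t\|^2\le ce^{t/2},\qquad \|G_t\|_2^2\le\beta .
\end{equation}

If $u$ is a radial Schwartz function, \eqref{repr} says that
\begin{equation}\label{profile}
u(x)=w(t(x))\ \text{ for }x\ne0,\qquad\text{where } w(t)=\langle u,G_t\rangle .
\end{equation}
By density and \eqref{Gt}, every radial $u\in H^{n/2}$ has a representative which satisfies \eqref{profile}, and $w$ is continuous. We always use this representative.

\begin{lemma}\label{cov}
There is $C_0=C_0(n)$ such that
\begin{equation}\label{min}
\big|\langle G_s,G_t\rangle-\min(s,t)_+\big|\le C_0\qquad\text{for all }s,t\in\R .
\end{equation}
Consequently, if $u$ is radial and $\|u\|\le1$, then
\begin{equation}\label{point}
w(t)^2\le t_++C_0,\qquad |w(s)-w(t)|^2\le|s-t|+4C_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=\mathbf 1_{(0,1)}$ and $h=|j-\chi|$. By \eqref{low} and the decay of $j$, the integral $\kappa=\int_0^\infty h(r)\,dr/r$ is finite. We have
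\[
\big|j(re^{-s})j(re^{-t})-\chi(re^{-s})\chi(re^{-t})\big|\le h(re^{-s})+h(re^{-t}).
\]
Integration against $dr/(1+r)\le dr/r$ yields
\[
\big|\langle G_s,G_t\rangle-\log\big(1+e^{\min(s,t)}\big)\big|\le2\kappa .
\]
This gives \eqref{min} with $C_0=2\kappa+\log2$. For \eqref{point}, use $|w(t)|\le\|G_t\|$ and $|w(s)-w(t)|\le\|G_s-G_t\|$.
\end{proof}

\subsection{Localization of the exponential integral}

Put $A=16(1+C_0)$. For radial $u$ and $L\ge1$, define
\[
T_L=\{t\ge0:\ w(t)^2\ge t-L\},\qquad \tau=\tau_L(u)=\sup T_L .
\]
The set $T_L$ is closed and contains $[0,L]$.

\begin{lemma}\label{level}
Let $u$ be radial, $\|u\|\le1$ and $L\ge1$. Then:

(i) $\tau<\infty$ and $T_L\subset[0,AL]\cup[\tau-AL,\tau]$;

(ii) $\|u\|_2^2\le cL/\tau$;

(iii) the integral of $e^{u^2}$ over $\{x:\ t(x)\in[0,\infty)\setminus T_L\}$ is at most $cLe^{-L}$.
\end{lemma}

\begin{proof}
For $0<t\in T_L$ let $p_t=\pm G_t/\sqrt t$, with the sign chosen so that $\langle u,p_t\rangle\ge0$. Then $\langle u,p_t\rangle\ge\sqrt{(1-L/t)_+}\ge1-L/t$, and $\|p_t\|^2\le1+C_0/t$. Hence
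\begin{equation}\label{close}
\|u-p_t\|^2\le(2L+C_0)/t .
\end{equation}
Let $0<s<t$ both lie in $T_L$. We bound $\|p_s-p_t\|$ from above by \eqref{close} and from below by \eqref{min}:
\[
\frac{4(2L+C_0)}s\ge\|p_s-p_t\|^2\ge2-2\sqrt{\frac st}-\frac{4C_0}s\ge\frac{t-s}t-\frac{4C_0}s .
\]
Thus $s(t-s)/t\le8(L+C_0)\le AL/2$. One of $s$ and $t-s$ is at least $t/2$, so the other is at most $AL$. Therefore any $s\in T_L$ with $s>AL$ satisfies $\tau\le s+AL$. This proves (i).

Since $\tau\in T_L$, \eqref{close} and \eqref{Gt} give
\[
\|u\|_2\le\sqrt\beta\,\|u-p_\tau\|+\|p_\tau\|_2\le c\sqrt{L/\tau},
\]
which is (ii).

If $t\in[0,\infty)\setminus T_L$, then $e^{w(t)^2-t}=\int_L^\infty e^{-\lambda}\mathbf 1_{T_\lambda}(t)\,d\lambda$. By (i), $|T_\lambda|\le2A\lambda$. So the integral in (iii) is at most $|\B|\int_L^\infty2A\lambda e^{-\lambda}d\lambda\le cLe^{-L}$.
\end{proof}

\begin{corollary}\label{local}
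With $u$ and $L$ as above, let
\[
E_L(u)=\{x:\ t(x)\in T_L\cap[\tau-AL,\tau]\}.
\]
Then
\begin{equation}\label{split}
N(u)\le\int_{E_L(u)}e^{u^2}dx+cLe^{-L}+e^{AL+C_0}\|u\|_2^2 .
\end{equation}
In particular, $M:=\sup_{\|u\|\le1}N(u)$ and $S$ are finite.
\end{corollary}

\begin{proof}
Where $t(x)\le AL$, \eqref{point} gives $e^{u^2}-1-u^2\le e^{AL+C_0}u^2$. By Lemma \ref{level}(i), every other $x\neq0$ lies in $E_L(u)$ or in the set of Lemma \ref{level}(iii). This proves \eqref{split}. By \eqref{point}, the integral over $E_L(u)$ is at most $|\B|ALe^{C_0}$. Taking $L=1$ and using \eqref{sharp}, we get $M<\infty$. Finally, $S\le M+a$.
\end{proof}

\section{The test function}

Let $u$ be radial with $\|u\|\le1$. Let $E$ be a bounded radial set of positive measure on which the oscillation of $u$ is at most $\delta<\infty$. For $m\ge1$ we set
\[
Z=\int_Ee^{u^2}dx,\qquad f=\frac{e^{u^2}\mathbf 1_E}Z,\qquad g(x)=\frac1m f(m^{-1/n}x).
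\]
Thus $f$ and $g$ are bounded radial probability densities, on $E$ and on $F=m^{1/n}E$ respectively. Our test function is
\[
v=Kg/\|Kg\| .
\]
It is radial and has norm one. By \eqref{repr}, $\int gv\,dx=\|Kg\|$.

\begin{lemma}\label{spread}
We have $\int_Fe^{v^2}dx\ge e^{-\delta^2}Z$.
\end{lemma}

\begin{proof}
Since $\tilde g(r)=\tilde f(mr)$ and $|\tilde f|\le1$, \eqref{planch} gives
\[
\|Kf\|^2-\|Kg\|^2=\int_0^\infty\tilde f(r)^2\Big(\frac1{1+r}-\frac1{m+r}\Big)dr\le\log m .
\]
On the other hand $\int f\log f-\int g\log g=\log m$. Hence
\begin{equation}\label{free}
\|Kf\|^2-\int f\log f\le\|Kg\|^2-\int g\log g .
\end{equation}
The variance of $u$ with respect to $f\,dx$ is at most $\delta^2$, and $|\int fu|\le\|Kf\|$ by \eqref{repr}. Since $\log f=u^2-\log Z$ on $E$, it follows that
\[
\log Z=\int fu^2-\int f\log f\le\delta^2+\|Kf\|^2-\int f\log f .
\]
Finally $\|Kg\|^2=(\int gv)^2\le\int gv^2$, so Jensen's inequality gives
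\[
\|Kg\|^2-\int g\log g\le\int_Fg\log\frac{e^{v^2}}g\le\log\int_Fe^{v^2}.
\]
The last two displays and \eqref{free} prove the lemma.
\end{proof}

\begin{lemma}\label{gain}
If $F\subset\{x:\ L\le t(x)\le(A+1)L\}$ for some $L\ge1$, then
\[
S\ge J(v)\ge e^{-\delta^2}Z-cLe^{-L}+\frac a{16AL}.
\]
\end{lemma}

\begin{proof}
By \eqref{point}, $v(x)^2\le t(x)+C_0\le2AL$ on $F$. Therefore
\[
\int_F(1+v^2)\,dx\le|\B|\int_L^\infty(1+t+C_0)e^{-t}dt\le cLe^{-L}.
\]
The integrand of $N$ is nonnegative, so Lemma \ref{spread} gives $N(v)\ge e^{-\delta^2}Z-cLe^{-L}$.

Next, $\|Kg\|^2\le\int gv^2\le2AL$. Since $F\subset\B$, \eqref{low} shows that $\tilde g\ge1/2$ on $[0,1]$. Hence $\|Kg\|_2^2\ge\beta/8$ by \eqref{planch}, and so $\beta^{-1}\|v\|_2^2\ge1/(16AL)$.
\end{proof}

We can now exclude concentration.

\begin{proposition}\label{noconc}
Let $a>0$ and let $u_k$ satisfy \eqref{maxseq}. Then $\sup_k\tau_L(u_k)<\infty$ for every sufficiently large $L$.
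\end{proposition}

\begin{proof}
Fix $L\ge1$, and suppose that $\tau_k=\tau_L(u_k)\to\infty$ along a subsequence. Put $E_k=E_L(u_k)$ and $Z_k=\int_{E_k}e^{u_k^2}dx$. By Lemma \ref{level}(ii), $\|u_k\|_2\to0$. So \eqref{split} gives
\begin{equation}\label{Zk}
\liminf_{k\to\infty}Z_k\ge S-cLe^{-L}.
\end{equation}
We may assume that $L$ is so large that the right side is positive. Then $|E_k|>0$ for large $k$.

On $E_k$, the definition of $T_L$ and \eqref{point} give
\[
\tau_k-(A+1)L\le u_k^2\le\tau_k+C_0 .
\]
Thus $|u_k|-\sqrt{\tau_k}\to0$ uniformly on $E_k$. By \eqref{point}, two values of $u_k$ on $E_k$ differ by at most $\sqrt{AL+4C_0}$, so for large $k$ they have the same sign. Hence the oscillation $\delta_k$ of $u_k$ on $E_k$ tends to zero.

Let $m_k=e^{\tau_k-(A+1)L}$, which is at least $1$ for large $k$. The map $x\mapsto m_k^{1/n}x$ lowers $t(x)$ by $\log m_k$, so it sends $E_k$ into $\{L\le t(x)\le(A+1)L\}$. Apply Lemma \ref{gain} to $u_k$, $E_k$, $m_k$, and let $k\to\infty$. With \eqref{Zk} we obtain
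\[
S\ge S-cLe^{-L}+\frac a{16AL}.
\]
Since $S$ is finite and $c$ depends only on $n$, this is false for all large $L$.
\end{proof}

\begin{proposition}\label{exist}
If $0<a<\alpha^*$, then $S$ is attained by a radial function.
\end{proposition}

\begin{proof}
Take $u_k$ as in \eqref{maxseq}. After passing to a subsequence, $u_k\rightharpoonup u$, where $u$ is radial and $\|u\|\le1$. By \eqref{profile}, $u_k(x)\to u(x)$ for every $x\ne0$.

Let $L$ be large. Then $R=\sup_k\tau_L(u_k)$ is finite by Proposition \ref{noconc}. We split the integral $N(u_k)$ into three parts. The region $t(x)>R$ contributes at most $cLe^{-L}$, by Lemma \ref{level}(iii). In the region $t(x)<-L$ we have $u_k^2\le ce^{-L/2}$ by \eqref{Gt}. The integrand there is at most $cu_k^4\le ce^{-L/2}u_k^2$, so this region contributes at most $ce^{-L/2}$. On the annulus $-L\le t(x)\le R$, bounded convergence applies by \eqref{point}. Letting $k\to\infty$ and then $L\to\infty$, we find
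\[
\limsup_{k\to\infty}N(u_k)\le N(u).
\]
Since $\theta$ is weakly lower semicontinuous, \eqref{J} gives
\[
S\le a+N(u)-a\,\theta(u).
\]
By Lemma \ref{vanish} we have $S>a$, so $u\ne0$. Choose $m\ge1$ such that $U=u(m^{-1/n}\,\cdot)$ has norm one. Then $J(U)=a+mN(u)-a\,\theta(u)\ge S$, and $U$ is a radial extremal.
\end{proof}

Since $\alpha^*\ge\beta^2B_{n/2}/2$ by Lemma \ref{vanish}, Theorem \ref{main} is proved, in every dimension $n\ge2$.

\section{Nonexistence of extremals}

\begin{lemma}\label{finite}
We have $\alpha^*\le4M<\infty$.
\end{lemma}

\begin{proof}
Let $\|u\|=1$ and $\theta=\theta(u)$. If $\theta\ge1/2$, then $N(u)\le M\le2M\theta$. Otherwise put $z(x)=(2\theta)^{-1/2}u(\theta^{-1/n}x)$, so that $\|z\|^2=\frac12+\frac{1-\theta}2\le1$. The power series of $e^{y^2}-1-y^2$ has nonnegative coefficients and starts with $y^4$. As $2\theta<1$, it follows that
\[
\theta N(u)=N\big(\sqrt{2\theta}\,z\big)\le4\theta^2N(z)\le4\theta^2M .\qedhere
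\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{threshold} and \ref{alln}]
The bounds on $\alpha^*$ are in Lemmas \ref{vanish} and \ref{finite}. By \eqref{J}, every $u$ of norm one satisfies
\begin{equation}\label{convex}
J(u)\le(1-\theta(u))\,a+\theta(u)\,\alpha^*,\qquad 0<\theta(u)<1 .
\end{equation}
If $a<\alpha^*$, then $S>a$ by Lemma \ref{vanish}, and Proposition \ref{exist} provides a radial extremal. Applying \eqref{convex} to it, we get $S<\alpha^*$. If $a>\alpha^*$, then \eqref{convex} and Lemma \ref{vanish} give $J(u)<a\le S$ for every $u$ of norm one. So $S=a$, and $S$ is not attained.
\end{proof}

\begin{remark}
In $\R^4$ the function $v=e^{-|x|^2/2}$ has $\|v\|_2^2=\pi^2$, $\|\Delta v\|_2^2=6\pi^2$ and $\|v\|_4^4=\pi^2/4$. This recovers the bound $B_2\ge1/(24\pi^2)$ of \cite{CLZ}, and hence $\alpha^*\ge64\pi^2/3$.
\end{remark}

\section{Extremals for the Trudinger-Moser inequality in $\R^2$}

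For $n=2$ we have $\|Du\|_2=\|\nabla u\|_2$ and $\beta=4\pi$. Theorem \ref{alln} therefore contains the planar existence and nonexistence results of \cite{CLZ}.

\begin{corollary}
There is a finite number $\alpha^*\ge8\pi^2B_1>4\pi$ such that
\[
\sup_{\|\nabla u\|_2^2+\|u\|_2^2=1}\int_{\R^2}\big(e^{4\pi u^2}-1-\alpha u^2\big)dx
\]
has a nonnegative radial extremal if $0<4\pi-\alpha<\alpha^*$. If $4\pi-\alpha>\alpha^*$, it equals $4\pi-\alpha$ and has no extremal. In particular, extremals exist for $\alpha=0$ and for small negative $\alpha$.
\end{corollary}

\begin{proof}
If $u$ is an extremal, so is $|u|$. It remains to check that $B_1>1/(2\pi)$. The function $v=(1+|x|^2)^{-2}$ has $\|v\|_2^2=\pi/3$, $\|\nabla v\|_2^2=4\pi/5$ and $\|v\|_4^4=\pi/7$. Hence $B_1\ge15/(28\pi)$.
\end{proof}

\section{Appendix}

We state the two known results used above.

\begin{lemma}[Lenzmann and Sok \cite{LS}]\label{rearr}
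For $u\in H^{n/2}(\R^n)$, let $u^\sharp$ be the function whose Fourier transform is the symmetric decreasing rearrangement of $|\hat u|$. Then $u^\sharp$ is real and radial, and
\[
\|u^\sharp\|_2=\|u\|_2,\qquad \|Du^\sharp\|_2\le\|Du\|_2,\qquad \|u^\sharp\|_{2k}\ge\|u\|_{2k}\quad(k=2,3,\dots).
\]
\end{lemma}

The last inequality is the Brascamp-Lieb-Luttinger inequality for a $2k$-fold convolution evaluated at the origin. It requires $\hat u\in L^{2k/(2k-1)}$, which holds for $u\in H^{n/2}$ by H\"older's inequality. The lemma also applies to complex $u$, so allowing complex functions does not change $S(\alpha)$.

\begin{lemma}[{\cite[Chapter VIII, \S3]{St}}]\label{sphere}
The uniform probability measure $\sigma_0$ on the unit sphere of $\R^n$ satisfies $|\hat\sigma_0(\xi)|\le c|\xi|^{-(n-1)/2}$ for all $\xi\ne0$.
\end{lemma}

\end{document}
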